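\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Dom}{\mathsf D}
\newcommand{\D}{\mathscr D}
\newcommand{\one}{\mathbf 1}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\Cc}{C_{\rm c}^\infty}
\newcommand{\G}[1]{\|(#1)\|_{G}}

\begin{document}

\title{Maximal $\g$-regularity by diagonalising a matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Neerven, Veraar and Weis characterised maximal $\g$-regularity on an
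arbitrary Banach space by $\g$-sectoriality. We give an elementary proof of
their theorem, in which the diagonalisation of a skew-Hermitian matrix takes
the place of the Fourier transform and the $\g$-multiplier theorem. The proof
determines the best constant and removes the invertibility assumption from the
necessity part. The accompanying space-time and trace estimates follow from a
second diagonalisation.
\end{abstract}

\maketitle

\section{Introduction}

Let $-A$ generate a bounded analytic semigroup on a Banach space $X$. Maximal
regularity for the Cauchy problem
\begin{equation}\label{eq:CP}
u'+Au=f \ \text{ on } \R_+,\qquad u(0)=0,
\end{equation}
means that $u'$ and $Au$ separately lie in the space from which $f$ is taken.
For $L^2(\R_+;X)$ with $X$ a Hilbert space, de Simon \cite{dS} obtained this
from Plancherel's theorem. For $L^p(\R_+;X)$ with $1<p<\infty$ and $X$ a UMD
space, Weis \cite{We} showed that it holds precisely when $A$ is $R$-sectorial
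of angle $<\pi/2$. Recent examples of Lorist, van Neerven, Veraar and Weis
\cite{LNVW} show that the UMD assumption cannot be dropped from this result.

No condition on $X$ is needed if $L^p(\R_+;X)$ is replaced by the Gaussian
square function space $\g(\R_+;X)$. This is the main theorem of van Neerven,
Veraar and Weis \cite{NVW}: $\g$-sectoriality of angle $<\pi/2$ implies the
estimate
\begin{equation}\label{eq:MR}
\|Au\|_{\g(\R_+;X)}\le C\|f\|_{\g(\R_+;X)},
\end{equation}
and for invertible $A$ the converse holds
\cite[Theorems 3.3 and 3.6, Corollary 3.7]{NVW}. Their proof takes Fourier
transforms and applies the $\g$-multiplier theorem of Kalton and Weis
\cite{KW2}. For necessity, they transfer \eqref{eq:MR} to the real line by an
argument of Dore \cite{Do} and apply the converse of the multiplier theorem.

The purpose of this paper is to show that linear algebra suffices. A test
function $u=\sum_k h_k\otimes x_k$ involves only a finite-dimensional space
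$V$ of scalar functions. The compression of $d/dt$ to $V$ is skew-adjoint, so
it has an orthonormal basis of eigenvectors, with eigenvalues $is_k$. In this
basis the compression of $d/dt+A$ is diagonal with entries $is_k+A$, and
\eqref{eq:MR} for the compressed equation is just the definition of
$\g$-boundedness of the operators $A(is_k+A)^{-1}$. Since compressing $f$ can
only decrease its norm, \eqref{eq:MR} follows for test functions. Conversely,
any choice of the $s_k$ is approximately realised by disjointly supported test
functions.

This argument is carried out in Section \ref{sec:MR}. It does not require $A$
to be invertible, and it shows that the best constant in \eqref{eq:MR} equals
the $\g$-bound of $\{A(is+A)^{-1}:s\in\R\setminus\{0\}\}$. The space-time and
trace estimates which form the rest of \cite[Theorem 3.3]{NVW} are proved in
Section \ref{sec:ST}. In Section \ref{sec:comp} we compare our proofs with
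earlier ones and indicate the ideas we have borrowed. The stochastic theory of
\cite{NVW} is not considered here.

Banach spaces and Gaussian variables are complex throughout. The real case
follows by complexification, which changes Gaussian norms by absolute
constants only. We write $\R_+=[0,\infty)$, and $a\lesssim b$ means $a\le Cb$
with $C$ independent of the functions and vectors being estimated.

\section{Preliminaries}

We collect definitions and a few elementary facts; general references are
\cite{Ha,HNVW}.

\subsection{$\g$-Boundedness}
Let $(\g_k)$ be independent standard Gaussian variables. For a finite sequence
$(x_k)$ in $X$ put
\[
\G{x_k}:=\Big(\E\Big\|\sum_k\g_kx_k\Big\|^2\Big)^{1/2}.
\]
For every scalar matrix $a=(a_{jk})$ we have
\begin{equation}\label{eq:matrix}
\Big\|\Big(\sum_k a_{jk}x_k\Big)_j\Big\|_G\le\|a\|_{\ell^2\to\ell^2}\,\G{x_k}.
\end{equation}
Indeed, unitary matrices preserve the distribution of $(\g_k)$, and a
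contraction, made square by adding zeros, is the mean of two unitary matrices.
The diagonal case of \eqref{eq:matrix} is the \emph{contraction principle}.

The \emph{$\g$-bound} $\g(\mathscr T)$ of a family $\mathscr T$ of bounded
operators on $X$ is the least $C\in[0,\infty]$ such that
$\G{T_kx_k}\le C\G{x_k}$ for all finite choices of $T_k\in\mathscr T$ and
$x_k\in X$. If it is finite, $\mathscr T$ is \emph{$\g$-bounded}.

\subsection{The spaces $\g(H,X)$}
For a Hilbert space $H$, the space $\g(H,X)$ is the completion of $H\otimes X$
in the norm
\begin{equation}\label{eq:norm}
\Big\|\sum_k e_k\otimes x_k\Big\|_{\g(H,X)}:=\G{x_k},
\qquad (e_k)\text{ orthonormal in }H.
\end{equation}
In particular, $\|h\otimes x\|=\|h\|\,\|x\|$. By \eqref{eq:matrix} the norm is
well defined and has the \emph{ideal property}: for bounded operators $P$
between Hilbert spaces and $T$ between Banach spaces,
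\begin{equation}\label{eq:ideal}
\|(P\otimes T)g\|\le\|P\|\,\|T\|\,\|g\|.
\end{equation}
An element $g\in\g(H,X)$ is determined by the vectors
$\lb g,x^*\rb:=(I\otimes x^*)g\in H$, $x^*\in X^*$.

We write $\g(\R_+;X):=\g(L^2(\R_+),X)$ and denote its norm by $\|\cdot\|_\g$.
Taking $Ph=\int_s^th$ and $T=I$ in \eqref{eq:ideal} defines $\int_s^tg\in X$
for all $g\in\g(\R_+;X)$, and
\begin{equation}\label{eq:int}
\Big\|\int_s^t g\Big\|\le|t-s|^{1/2}\|g\|_\g .
\end{equation}
A locally integrable function is identified with $g$ if it has the same
integrals over bounded intervals. For instance, $f\in C^1_{\rm c}(\R_+;X)$ is
identified with $-\int_0^\infty\one_{(0,r)}\otimes f'(r)\,dr\in\g(\R_+;X)$.

\subsection{Sectorial operators}
Let $\Sigma_\omega=\{z\ne0:|\arg z|<\omega\}$. A closed injective operator $A$
with dense domain and range is \emph{sectorial of angle $<\pi/2$} if, for some
$\omega>\pi/2$, the operators
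\[
R(\la):=\la(\la+A)^{-1}=I-A(\la+A)^{-1},\qquad \la\in\Sigma_\omega,
\]
exist and are uniformly bounded. It is \emph{$\g$-sectorial of angle $<\pi/2$}
if they are $\g$-bounded for some such $\omega$. In either case $-A$ generates
a bounded $C_0$-semigroup $S$ with $\sup_{t>0}\|tAS(t)\|<\infty$. Hence
\begin{equation}\label{eq:stable}
\lim_{t\to\infty}S(t)x=0
\end{equation}
for $x$ in the range of $A$, and by density for all $x\in X$.

\section{Maximal $\g$-regularity}\label{sec:MR}

Let $A$ be sectorial of angle $<\pi/2$. A \emph{weak solution} of
\eqref{eq:CP} is a locally integrable function $u:\R_+\to X$ with
\[
\lb u(t),x^*\rb+\int_0^t\lb u,A^*x^*\rb=\int_0^t\lb f,x^*\rb,
\qquad t\ge0,\ x^*\in\Dom(A^*).
\]
As for any $C_0$-semigroup, there is at most one weak solution, and for
continuous $f$ it is given by $S*f(t)=\int_0^tS(t-s)f(s)\,ds$; see \cite{Ba}.

\begin{definition}[\cite{NVW}]
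The operator $A$ has \emph{maximal $\g$-regularity} if there is a constant $C$
such that, whenever $f\in\Cc(0,\infty;\Dom(A))$ and $u=S*f$, the function $Au$
lies in $\g(\R_+;X)$ and satisfies \eqref{eq:MR}.
\end{definition}

Instead of starting from $f$ we start from $u$. Put
\[
\D:=\Cc(0,\infty)\otimes\Dom(A),\qquad Lu:=u'+Au\quad(u\in\D),
\]
where the tensor product is algebraic. The following proposition is the heart
of the proof. It uses no property of $A$ other than linearity.

\begin{proposition}\label{prop:key}
For each $C\in[0,\infty)$ the following assertions are equivalent:
\begin{enumerate}
\item[\rm(a)] $\G{Ax_k}\le C\G{(is_k+A)x_k}$ for all finite sequences $(s_k)$
in $\R$ and $(x_k)$ in $\Dom(A)$;
\item[\rm(b)] $\|Au\|_\g\le C\|Lu\|_\g$ for all $u\in\D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b): Let $u\in V\otimes\Dom(A)$, where
$V\subseteq\Cc(0,\infty)$ is finite-dimensional, and let $P$ be the orthogonal
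projection of $L^2(\R_+)$ onto $V$. Integration by parts shows that
$h\mapsto Ph'$ is skew-adjoint on $V$. Hence $V$ has an orthonormal basis
$(e_k)$ with $Pe_k'=is_ke_k$ and $s_k\in\R$. Writing $u=\sum_ke_k\otimes x_k$,
we have
\[
(P\otimes I)Lu=\sum_ke_k\otimes(is_k+A)x_k .
\]
Therefore, by \eqref{eq:norm} and \eqref{eq:ideal},
\[
\|Au\|_\g=\G{Ax_k}\le C\G{(is_k+A)x_k}=C\|(P\otimes I)Lu\|_\g\le C\|Lu\|_\g .
\]

(b)$\Rightarrow$(a): Fix $\phi\in\Cc(0,1)$ with $\|\phi\|_2=1$. For $\rho>0$
and $k=1,2,\dots$ put
\[
e_k(t)=\rho^{-1/2}e^{is_kt}\phi(t/\rho-k).
\]
These functions have norm one and disjoint supports, and
$\|e_k'-is_ke_k\|_2=\rho^{-1}\|\phi'\|_2$. Thus (b), applied to
$u=\sum_ke_k\otimes x_k$, gives
\[
\G{Ax_k}\le C\G{(is_k+A)x_k}+C\rho^{-1}\|\phi'\|_2\sum_k\|x_k\| .
\]
Now let $\rho\to\infty$.
\end{proof}

Test functions produce enough right-hand sides:

\begin{lemma}\label{lem:dense}
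The subspace $L\D$ is dense in $\g(\R_+;X)$.
\end{lemma}

\begin{proof}
Let $h\in\Cc(0,\infty)$, extended by zero, and let $x\in\Dom(A)$. For $r\ge0$
put $w_r=h(\cdot-r)\otimes S(r)x\in\D$. By the product rule, $r\mapsto w_r$ is
continuously differentiable in $\g(\R_+;X)$, with derivative $-Lw_r$. Hence
\[
h\otimes x-w_T=\int_0^TLw_r\,dr\in\overline{L\D}.
\]
By \eqref{eq:stable}, $\|w_T\|_\g=\|h\|_2\|S(T)x\|\to0$ as $T\to\infty$. So
$\overline{L\D}$ contains the dense subspace $\D$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $A$ be sectorial of angle $<\pi/2$ on a Banach space $X$. The following
assertions are equivalent:
\begin{enumerate}
\item[\rm(1)] $A$ has maximal $\g$-regularity;
\item[\rm(2)] $M:=\g(\{A(is+A)^{-1}:s\in\R\setminus\{0\}\})$ is finite;
\item[\rm(3)] $A$ is $\g$-sectorial of angle $<\pi/2$.
\end{enumerate}
If they hold, the best constant in \eqref{eq:MR} is $M$. Moreover, for every
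$f\in\g(\R_+;X)$ the problem \eqref{eq:CP} has a unique weak solution $u$, and
for all $s,t\ge0$,
\begin{equation}\label{eq:sol}
u(t)+\int_0^tAu=\int_0^tf,\qquad
\|u(t)-u(s)\|\le(1+M)|t-s|^{1/2}\|f\|_\g .
\end{equation}
Here $f\mapsto Au$ denotes the bounded extension of $f\mapsto AS*f$ to
$\g(\R_+;X)$.
\end{theorem}

\begin{proof}
The substitution $y_k=(is_k+A)x_k$ shows that $M$ is the best constant in
Proposition \ref{prop:key}(a), the values $s_k=0$ being covered by continuity.
So $M$ is also the best constant in (b).

(1)$\Rightarrow$(2): Let $C$ be as in \eqref{eq:MR}. If
$u\in\Cc(0,\infty)\otimes\Dom(A^2)$, then $Lu\in\Cc(0,\infty;\Dom(A))$ and
$u=S*Lu$, so $\|Au\|_\g\le C\|Lu\|_\g$. Since $\Dom(A^2)$ is dense in
$\Dom(A)$ for the graph norm, (b) follows. Thus $M\le C$.

(2)$\Rightarrow$(1): Given $f\in\g(\R_+;X)$, use Lemma \ref{lem:dense} to
choose $u_n\in\D$ with $Lu_n\to f$. By (b), $Au_n$ converges in $\g(\R_+;X)$
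to a limit $v$ which is independent of this choice, is linear in $f$, and
satisfies $\|v\|_\g\le M\|f\|_\g$. As $u_n'\to f-v$, \eqref{eq:int} gives
\[
u_n(t)\to u(t):=\int_0^t(f-v)
\]
uniformly on bounded intervals, as well as the estimate in \eqref{eq:sol}.
Since $A$ is closed, we may pass to the limit in $A\int_0^tu_n=\int_0^tAu_n$
and obtain
\begin{equation}\label{eq:closed}
A\int_0^tu=\int_0^tv=\int_0^tf-u(t).
\end{equation}
Hence $u$ is the weak solution. If $f\in\Cc(0,\infty;\Dom(A))$, then $u=S*f$
is continuous with values in $\Dom(A)$, and \eqref{eq:closed} says that
$Au=v$. This proves (1) with constant $M$. It also shows that $f\mapsto v$ is
the extension in the statement, so \eqref{eq:closed} gives the identity in
\eqref{eq:sol}.

(2)$\Leftrightarrow$(3): This is a standard fact about resolvents (cf.\
\cite[Theorem 2.20]{KuWe}), and we include the argument for completeness.
Since $R(is)=I-A(is+A)^{-1}$, (3) implies (2), while (2) implies
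\[
\G{R(\mu_k)y_k}\le N\G{y_k},\qquad N:=M+1,
\]
for imaginary $\mu_k\ne0$. The function $R$ is bounded and holomorphic on a
sector $\Sigma_\omega$ with $\omega>\pi/2$, so on the right half-plane it is
the Poisson integral of its boundary values. Treating one variable at a time,
we obtain the same inequality for all $\mu_k\ne0$ with
$\operatorname{Re}\mu_k\ge0$. Decrease $\omega$ so that
$\omega-\pi/2\le1/(2N)$. Any $\la_k\in\Sigma_\omega$ can then be rotated to
such a $\mu_k$ with $|\mu_k-\la_k|\le|\la_k|/(2N)$. For $x_k\in\Dom(A)$ the
contraction principle gives
\[
\G{\la_kx_k}=\G{\mu_kx_k}\le N\G{(\mu_k+A)x_k}
\le N\G{(\la_k+A)x_k}+\tfrac12\G{\la_kx_k}.
\]
Thus $\g(\{R(\la):\la\in\Sigma_\omega\})\le2N$.
\end{proof}

By \eqref{eq:sol}, $f\mapsto u(t)$ is the continuous extension of
$f\mapsto S*f(t)$. So $u$ is the function which is denoted by $S*f$ in
\cite{NVW}, also for general $f\in\g(\R_+;X)$.

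\begin{remark}
On a UMD space, $\g$-boundedness and $R$-boundedness coincide (see
\cite{HNVW}). By the theorem of Weis quoted in the introduction, (1)--(3) are
then also equivalent to maximal $L^p$-regularity for $1<p<\infty$, as observed
in \cite[Corollary 3.7]{NVW}.
\end{remark}

\section{Space-time regularity}\label{sec:ST}

For $\theta\in[0,1]$ let $H^\theta(\R)$ be the scalar Sobolev space with norm
$\|(1-\Delta)^{\theta/2}h\|_2$. For a Banach space $Y$ let $\g^\theta(\R_+;Y)$
be the closure of $\Cc(0,\infty)\otimes Y$ in $\g(H^\theta(\R),Y)$. (In
\cite{NVW} such tensors are viewed as operators on the dual space
$H^{-\theta}$.) The H\"older norms below include the supremum norm.

The operator $A$ has a \emph{bounded $H^\infty$-calculus of angle $<\pi/2$}
if, for some $\sigma<\pi/2$, one has
$\|\psi(A)\|\lesssim\sup_{\Sigma_\sigma}|\psi|$ for all bounded holomorphic
$\psi$ on $\Sigma_\sigma$ with power decay at $0$ and $\infty$. When
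$0\in\varrho(A)$, we give $\Dom(A^\alpha)$ the norm $\|A^\alpha x\|$.

\begin{theorem}\label{thm:ST}
Let $A$ be $\g$-sectorial of angle $<\pi/2$ on a Banach space $X$, with
$0\in\varrho(A)$. For $f\in\g(\R_+;X)$, the weak solution $u$ of \eqref{eq:CP}
belongs to each of the spaces below and satisfies:
\begin{enumerate}
\item[\rm(i)]
$\|u\|_{\g^\theta(\R_+;\Dom(A^{1-\theta}))}\lesssim\|f\|_\g
\le\|u\|_{\g^1(\R_+;X)}+\|u\|_{\g(\R_+;\Dom(A))}$ for $\theta\in[0,1]$;
\item[\rm(ii)]
$\|u\|_{C^{\theta-1/2}(\R_+;\Dom(A^{1-\theta}))}\lesssim\|f\|_\g$ for
$\theta\in(\frac12,1]$;
\item[\rm(iii)]
$\|u\|_{BUC(\R_+;\Dom(A^{1/2}))}\lesssim\|f\|_\g$, provided $A$ has a bounded
$H^\infty$-calculus of angle $<\pi/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to treat $u\in\D$ and $f=Lu$. Indeed, the sequence $(u_n)$ in the
proof of Theorem \ref{thm:main} is then Cauchy in each of these spaces, and
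its limit must be $u$ because $u_n\to u$ locally uniformly in $X$.

Let $u\in V\otimes\Dom(A)$ with $V\subseteq\Cc(0,\infty)$ finite-dimensional.
This time choose a basis $(e_k)$ of $V$ which is orthonormal in $L^2$ and
orthogonal in $H^1$. Put $\la_k=\|e_k\|_{H^1}\ge1$, write
$u=\sum_ke_k\otimes x_k$, and let
\[
Q:=\G{\la_kx_k}+\G{Ax_k}=\|u\|_{\g^1(\R_+;X)}+\|Au\|_\g .
\]
Since $h\mapsto(h,h')$ is an isometry from $H^1$ into $L^2\oplus L^2$, we have
\[
\|f\|_\g\le Q\le\|u\|_\g+\|u'\|_\g+\|Au\|_\g\lesssim\|f\|_\g ,
\]
where the last step uses Theorem \ref{thm:main} and the boundedness of
$A^{-1}$. This proves (i) for $\theta=0,1$, and it remains to bound the other
norms by $Q$.

(i): Let $0<\theta<1$. The scalar inequality
$\|\sum_kc_ke_k\|_{H^\theta}^2\le\sum_k\la_k^{2\theta}|c_k|^2$ follows by
interpolation from the equalities at $\theta=0$ and $\theta=1$. By
\eqref{eq:ideal} it implies
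\[
\|A^{1-\theta}u\|_{\g^\theta(\R_+;X)}\le\G{\la_k^\theta A^{1-\theta}x_k}.
\]
Balakrishnan's formula for fractional powers (see \cite[Chapter 3]{Ha}) reads,
after rescaling,
\[
\la^\theta A^{1-\theta}x=\frac{\sin\pi\theta}{\pi}\int_0^\infty
r^{-\theta}\la A(r\la+A)^{-1}x\,dr,\qquad \la>0,\ x\in\Dom(A).
\]
Here $\la A(r\la+A)^{-1}x=(I-R(r\la))\la x=r^{-1}R(r\la)Ax$. We use the first
expression for $r\le1$ and the second for $r>1$. As $\{R(\la):\la>0\}$ is
$\g$-bounded, this gives
\[
\G{\la_k^\theta A^{1-\theta}x_k}
\lesssim Q\int_0^\infty r^{-\theta}\min\{1,r^{-1}\}\,dr\lesssim Q .
\]

(ii): If $\|x^*\|\le1$, then $\|\lb A^{1-\theta}u,x^*\rb\|_{H^\theta}\lesssim Q$
by (i) and \eqref{eq:ideal}. Apply the scalar Sobolev embedding
$H^\theta(\R)\hookrightarrow C^{\theta-1/2}(\R)$ and take the supremum over
$x^*$.

(iii): Fix $t\ge0$. For $j\ge0$ let $I_j=\{k:2^j\le\la_k<2^{j+1}\}$ and
$m_j=\sum_{k\in I_j}|e_k(t)|^2$. The function
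$h=\sum_{k\in I_j}\overline{e_k(t)}\,e_k$ satisfies
\[
m_j^2=|h(t)|^2\le2\|h\|_2\|h'\|_2\le2^{j+2}m_j ,
\]
so $2^{-j}m_j\le4$. Put
\[
y_k=(2^j+A)x_k\quad(k\in I_j),\qquad
z_j=\sum_{k\in I_j}2^{-j/2}e_k(t)\,y_k .
\]
The matrix which takes $(y_k)$ to $(z_j)$ has disjointly supported rows of
Euclidean length at most $2$. Hence $\G{z_j}\le2\G{y_k}\le2Q$ by
\eqref{eq:matrix}.

With $\psi_j(\zeta)=2^{j/2}\zeta^{1/2}(2^j+\zeta)^{-1}$ we have
$A^{1/2}u(t)=\sum_j\psi_j(A)z_j$, a finite sum. On the right half-plane,
$|\psi_j(\zeta)|^2\le\min\{2^{-j}|\zeta|,2^j|\zeta|^{-1}\}$, so
$\sum_j|\psi_j|$ is bounded there by an absolute constant. By the
$H^\infty$-calculus, $\|\sum_j\varepsilon_j\psi_j(A)\|\lesssim1$ whenever
$|\varepsilon_j|=1$. Take $\varepsilon_j=\overline{\g_j}/|\g_j|$, so that
$\E(\varepsilon_j\g_l)=\delta_{jl}\,\E|\g_1|$. Then
\[
\E|\g_1|\,\|A^{1/2}u(t)\|
=\Big\|\E\Big[\Big(\sum_j\varepsilon_j\psi_j(A)\Big)\sum_l\g_lz_l\Big]\Big\|
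\lesssim\G{z_j}\le2Q .\qedhere
\]
\end{proof}

\begin{remark}
In the arXiv version of \cite[Theorem 3.3(ii)]{NVW}, the first estimate in (i)
is printed as an equivalence for each single $\theta$. The argument given
there proves the upper bound, and the lower bound is false in general. To see
this, test it on $u=h\otimes x$. For $\theta<1$ and fixed $x\ne0$ it would
give $\|h'\|_2\lesssim\|h\|_{H^\theta}$, and for $\theta=1$ and fixed $h\ne0$
it would force $A$ to be bounded. The valid lower bound involves both
endpoints, as in (i).
\end{remark}

\section{Comparison}\label{sec:comp}

The table lists the tools used for each assertion, apart from the ideal
property and basic facts on semigroups and fractional powers, which both
approaches need.

\medskip
\begin{center}
\small
\begin{tabular}{|l|p{5.6cm}|p{5.2cm}|}
\hline
 & proof in \cite{NVW} & proof given here\\ \hline
sufficiency & Fourier transform on $\g(\R;X)$; $\g$-multiplier theorem
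 & a skew-Hermitian matrix; Lemma \ref{lem:dense}\\ \hline
necessity & transfer to $\R$, using $0\in\varrho(A)$; Fourier transform;
 converse of the $\g$-multiplier theorem
 & disjointly supported test functions\\ \hline
$\g^\theta$-estimate & $\g$-multiplier theorem; $\g$-bounds for fractional
 powers of resolvents & scalar interpolation; Balakrishnan's formula\\ \hline
H\"older estimate & embedding of $\g^\theta$ into vector-valued Besov spaces
 & scalar Sobolev embedding\\ \hline
trace estimate & dual square function estimates on a norming subspace of $X^*$
 & definition of the $H^\infty$-calculus, applied to a finite sum\\ \hline
\end{tabular}
\end{center}
\medskip

The $\g$-multiplier theorem yields in the first instance only a $\g$-summing
operator. If $X$ contains $c_0$, membership of $\g(\R_+;X)$ then requires a
separate check. This issue does not arise above, since $Au$ is constructed as
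a norm limit of finite tensors.

Sufficiency can also be approached through the Kalton--Weis theorem on sums of
commuting operators \cite{KW1} and its Gaussian versions \cite{KLW}, applied
to $d/dt$ and $A$ on $\g(\R_+;X)$. Haak and Kunstmann \cite{HK} recently gave
a short proof of such a sum theorem. It uses a contour integral for the
inverse of the sum, square function estimates and their duals, and once more
the $\g$-multiplier estimate. None of these is needed for Theorem
\ref{thm:main}.

Several of our ingredients are adapted from earlier work. Diagonalising $d/dt$
is the idea behind de Simon's proof \cite{dS} and behind the periodic theory
of Arendt and Bu \cite{AB}. Slowly modulated exponentials are the usual test
functions for the necessity of $R$-boundedness; see Cl\'ement and Pr\"uss
\cite{CP}. Lemma \ref{lem:dense} is a form of the standard core argument
\cite[Proposition II.1.7]{EN} for the product of two commuting semigroups, and
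the passage to the limit in Theorem \ref{thm:main} parallels
\cite[Proposition 3.2]{NVW}. In Theorem \ref{thm:ST}, part (i) follows the
classical proof of the moment inequality, and the dyadic randomisation in part
(iii) is a device from \cite{KW1}; see also \cite{HH}. What we have not found
in the literature on this theorem is the step that makes the proof elementary:
diagonalising only on the finite-dimensional space attached to a given test
function.

\end{document}
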